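\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{{\rm M}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\NH}{{\rm NH}}
\newcommand{\NC}{{\rm NC}}
\newcommand{\diag}{{\rm diag}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Hopfian rings and their matrix rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a ring $R$, let $\NH(R)$ and $\NC(R)$ be the sets of integers $n$ for which the matrix ring $\M_n(R)$ fails to be
Hopfian and co-Hopfian, respectively. We prove that $(\NH(R),\NC(R))$ can be any pair of sets closed under taking
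multiples. Thus neither property passes from a ring to its matrix rings, which answers a question of Varadarajan.
Every possible set $\NH(R)$ already occurs for a ring with four generators. Over any field there is a finitely presented
Hopfian algebra $R$ such that no $\M_n(R)$ with $n\geq 2$ is Hopfian.
\end{abstract}

\maketitle

\section*{Introduction}

A ring is called {\it Hopfian} if each of its surjective endomorphisms is injective, and {\it co-Hopfian} if each of
its injective endomorphisms is surjective. Varadarajan studied these conditions for rings, modules and spaces in
\cite{V1}, and posed several problems about their behavior under standard constructions. Subsequent work has
concentrated on polynomial rings and direct products (e.g. \cite{V2} and \cite{DM}). We are concerned with the
following problem from \cite{V1}, which to our knowledge has remained open:

\begin{center}
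If $R$ is Hopfian (resp. co-Hopfian), is $\M_n(R)$ Hopfian (resp. co-Hopfian)?
\end{center}

The usual sufficient conditions for a ring to be Hopfian do pass to matrix rings. This is so for the ascending chain
condition on ideals, and for being finitely generated and residually finite \cite{OR}; see \cite{RS} for further
criteria. Moreover, $R$ and $\M_n(R)$ have the same lattice of ideals. On the other hand, it has long been known that
nonisomorphic rings may have isomorphic matrix rings (e.g. \cite{S} and \cite{Ch}). So one may try to arrange that
$\M_n(R)\cong \M_n(R/I)$ for some ideal $I\neq 0$. The difficulty is to do this while excluding {\it every}
isomorphism between $R$ and a proper quotient.

Our main result, Theorem \ref{Main}, gives a negative answer to both halves of the question, and describes exactly what
can happen. If $\M_n(R)$ is not Hopfian, then clearly neither is $\M_{kn}(R)$, and the same goes for the co-Hopfian
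property. We show that there is no other restriction, either on the two properties separately or on how they interact.
In particular, neither one is a Morita invariant. In Section \ref{grouprings} we deduce that both can also be lost on
passing to the group ring of a finite group.

The rings in Theorem \ref{Main} are uncountable, whereas the Hopfian property is mostly studied for finitely generated
rings. We therefore give a second construction. It yields, over any field, a finitely presented Hopfian algebra none of
whose larger matrix rings is Hopfian (Theorem \ref{fp}). It also shows that all the possibilities for the Hopfian
property occur among rings with four generators (Theorem \ref{fg}).

The first construction uses patching in the sense of Milnor \cite[\S 2]{M}, together with slender groups. The second
adapts to rings the mechanism behind Abels's finitely presented non-Hopfian group \cite{A}, in a form close to
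\cite[\S 2]{T}: a corner of a triangular matrix is shifted by conjugation. In our rings the conjugating element exists
only in matrices of prescribed sizes.

\section{Notation and basic concepts}\label{basics}

All rings and ring homomorphisms are unital, and $\N=\{1,2,\dots\}$. We set
\begin{align*}
\NH(R)&=\{n\in\N \mid \M_n(R) \mbox{ is not Hopfian}\},\\
\NC(R)&=\{n\in\N \mid \M_n(R) \mbox{ is not co-Hopfian}\}.
\end{align*}
A set $U\subseteq \N$ is {\it closed under multiples} if $n\in U$ implies $n\N\subseteq U$. Its {\it minimal elements}
are those which are minimal under divisibility.

\begin{lemma}\label{easy}
The sets $\NH(R)$ and $\NC(R)$ are closed under multiples. If $S$ is a direct factor of $R$, then
$\NH(S)\subseteq\NH(R)$ and $\NC(S)\subseteq \NC(R)$.
\end{lemma}
\begin{proof}
An endomorphism of $\M_n(R)$, applied to each block, gives an endomorphism of $\M_k(\M_n(R))$. An endomorphism of a
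direct factor extends by the identity on the complementary factor. In both cases the new map is injective, or
surjective, exactly when the old one is.
\end{proof}

We will use the following known facts.

\begin{proposition}\label{facts}
$\mbox{ }$
\begin{enumerate}
\item {\rm (S\c{a}siada, \L o\'s; see \cite[\S 94]{F}.)} Let $G$ be a countable torsion-free abelian group with no
nonzero divisible subgroup, and let $G_1,G_2,\dots$ be torsion-free abelian groups. Then every homomorphism
$\prod_{i\geq 1}G_i\to G$ vanishes on $\prod_{i\geq k}G_i$ for some $k$.
\item The reduction map $\SL_d(\Z)\to\SL_d(\Z/N\Z)$ is surjective.
\item Let $k$ be a subring of $\Q$, and let $h\in\GL_d(\Q)$ satisfy $h\M_d(k)h^{-1}\subseteq \M_d(k)$. Then
$h\in\Q^{\times}\GL_d(k)$.
\item A right noetherian ring is Hopfian, and its one-sided invertible elements are invertible.
\end{enumerate}
\end{proposition}

For (3), note that $h^{-1}k^d$ is a finitely generated $\M_d(k)$-submodule of $\Q^d$. Since $k$ is a principal ideal
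domain, it equals $\lambda k^d$ for some $\lambda\in\Q^\times$.

\begin{definition}\label{primes}
Let $m\in\N$. A {\it system of primes of level $m$} consists of primes $p_i$ and $\ell_i$, indexed by $i\in\Z/3\Z$,
such that the $p_i$ are distinct and
$$p_i\equiv 1+2m \ ({\rm mod}\ 2m^2),\qquad \ell_i\equiv -1\ ({\rm mod}\ p_i),\qquad
\ell_i\equiv 1\ ({\rm mod}\ p_j)\ \mbox{ for } j\neq i.$$
We put $k_i=\Z[1/\ell_i]$. The group $\F_{p_i}^{\times}/\{\pm1\}$ is cyclic of order $(p_i-1)/2$, a multiple of $m$. We
fix $c_i\in\F_{p_i}^\times$ whose image in this group has order $m$.
\end{definition}

By Dirichlet's theorem such systems exist, with the $\ell_i$ as large as we wish. Every unit of $k_i$ reduces to $\pm1$
modulo each $p_j$.

\begin{lemma}\label{residue}
If $m\mid n$, then $c_i^n=\pm1$. If $m\nmid n$, then $c_i^n\notin\pm(\F_{p_i}^\times)^m$.
\end{lemma}
\begin{proof}
The first statement is clear. We have $(p_i-1)/2=mm'$ with $m'\equiv 1$ (mod $m$). So $\F_{p_i}^\times/\{\pm1\}$ is the
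direct product of the subgroup generated by $c_i$ and a subgroup of order $m'$, and the latter is the subgroup of
$m$-th powers.
\end{proof}

\begin{example}
For $m=2$ we may take $p_i=5,13,29$ and $c_i=2,5,12$. In each case $c_i^2=-1$, and neither $c_i$ nor $-c_i$ is a square.
The matrix $g=\diag(2,1)\in\GL_2(\F_5)$ illustrates the role of these numbers. No scalar multiple of $g$ has
determinant $\pm1$, so conjugation by $g$ does not lift to an automorphism of $\M_2(\Z)$. But $\diag(g,g)$ has
determinant $-1$, so conjugation by it does lift to $\M_4(\Z)$. Thus a gluing twisted by $g$ can be straightened after
passing to $2\times 2$ matrices, and not before.
\end{example}

\section{Gluing matrix rings along a graph}\label{gluing}

\begin{definition}
A {\it marked graph} is a countable directed graph $\Gamma$ with the following structure. Each vertex has a color in
$\Z/3\Z$. Each edge goes from a vertex of some color $i$ to a vertex of color $i+1$, and is then said to have color $i$.
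At most one edge enters, and at most one edge leaves, each vertex. Finally, some edges are designated as {\it marked}.
An {\it endomorphism} of $\Gamma$ is a map on vertices which preserves colors and sends edges to edges; it need not
respect the marking. We write $\Gamma^0$ for $\Gamma$ with all marks erased.
\end{definition}

Fix a marked graph $\Gamma$ and a system of primes of level $m$. For a vertex $v$ of color $i$, write $k_v=k_i$ and
$\ell_v=\ell_i$. Let $n\in \N$. For an edge $e$ of color $i$, define $g_e\in\GL_{mn}(\F_{p_i})$ as follows. If $e$ is
marked, $g_e$ is the block diagonal matrix consisting of $n$ copies of the $m\times m$ matrix $\diag(c_i,1,\dots,1)$.
Otherwise $g_e=I$. Thus $\det g_e=c_i^n$ or $1$.

\begin{definition}
We denote by $R_n(\Gamma)$ the ring of all families $X=(X_v)\in\prod_v\M_{mn}(k_v)$ such that
$$X_{w}\equiv g_eX_vg_e^{-1}\quad ({\rm mod}\ p_i) \eqno(\dagger)$$
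for every edge $e=(v,w)$, where $i$ is the color of $e$.
\end{definition}

Block decomposition identifies $R_n(\Gamma)$ with $\M_n(R_1(\Gamma))$.

\begin{lemma}\label{extend}
Let $W$ be a set of vertices. Every family $(X_v)_{v\in W}$ which satisfies $(\dagger)$ for the edges with both ends in
$W$ extends to an element of $R_n(\Gamma)$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of color $i$ with at most one end in $W$. We prescribe the residues modulo $p_i$ at the ends of $e$
outside $W$: use $(\dagger)$ if one end lies in $W$, and take both residues to be $0$ otherwise. The edges at any given
vertex have different colors, so the Chinese Remainder Theorem produces matrices with the prescribed residues.
\end{proof}

In particular, the coordinates at vertices of a single color may be chosen arbitrarily.

\begin{lemma}\label{untwist}
If $m\mid n$, then $R_n(\Gamma)\cong R_n(\Gamma^0)$.
\end{lemma}
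\begin{proof}
Let $e=(v,w)$ be a marked edge of color $i$. Then $\det g_e=\pm1$ by Lemma \ref{residue}. Put $u=I$ if $\det g_e=1$,
and $u=\diag(\ell_i,1,\dots,1)$ otherwise. Then $u\in\GL_{mn}(k_i)$, $u\equiv I$ (mod $p_{i-1}$), and
$u^{-1}g_e\in\SL_{mn}(\F_{p_i})$. By Proposition \ref{facts}(2) there is $h_v\in\GL_{mn}(k_v)$ with
$$h_v\equiv g_e\ ({\rm mod}\ p_i),\qquad h_v\equiv I\ ({\rm mod}\ p_{i-1}).$$
Set $h_v=I$ at all the other vertices. Now for every edge $e=(v,w)$, marked or not, we have $h_v\equiv g_e$ and
$h_w\equiv I$ modulo the prime of $e$. So $(X_v)\mapsto(h_vX_vh_v^{-1})$ is the desired isomorphism.
\end{proof}

For the rest of this section we consider a nonempty countable family of marked graphs $\Gamma_\alpha$. Each comes with
a level $m_\alpha$ and a system of primes of that level. {\bf We assume that the primes $\ell_i$ of all these systems
are pairwise distinct.} Let $\Gamma$ be the disjoint union of the $\Gamma_\alpha$, and put
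$$R=\prod_\alpha R_1(\Gamma_\alpha),\qquad\mbox{so that}\qquad \M_n(R)=\prod_\alpha R_n(\Gamma_\alpha).$$

\begin{proposition}\label{points}
Let $w$ be a vertex of $\Gamma_\alpha$, let $d=m_\alpha n$, and let $\theta:\M_n(R)\to\M_d(k_w)$ be a ring
homomorphism. Then $\theta(X)=hX_vh^{-1}$ for some $h\in\GL_d(k_w)$ and a unique vertex $v$ of $\Gamma_\alpha$ having
the same color as $w$.
\end{proposition}
\begin{proof}
The additive group $G$ of $\M_d(k_w)$ is countable and torsion-free. It has no nonzero $\ell$-divisible subgroup for
any prime $\ell$ which is not invertible in $k_w$. By Proposition \ref{facts}(1), $\theta$ factors through the product
of finitely many of the rings $R_n(\Gamma_\beta)$. We discard the other factors, and let $N$ be the product of the
primes $p_i$ of the remaining systems. What remains of $\M_n(R)$ contains the group $J$ of {\it all} families whose
coordinates are divisible by $N$.

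Apply Proposition \ref{facts}(1) again, this time to $J$. There is a finite set $F$ of vertices such that $\theta$ kills
every element of $J$ whose coordinates in $F$ are zero. The elements of $J$ supported at a single vertex $v$ form an
$\ell_v$-divisible group, which $\theta$ kills unless $\ell_v=\ell_w$. So we may assume that $F$ consists of vertices of
$\Gamma_\alpha$ with the color of $w$.

For every $X$ we have $NX\in J$ and $N\theta(X)=\theta(NX)$. Hence $\theta(X)$ depends only on $(X_v)_{v\in F}$. By
Lemma \ref{extend}, $\theta$ therefore induces a ring homomorphism $\prod_{v\in F}\M_d(k_w)\to\M_d(k_w)$. After
tensoring with $\Q$ this is a $d$-dimensional representation of $\prod_{v\in F}\M_d(\Q)$, so it is conjugate to a
coordinate projection. By Proposition \ref{facts}(3) the conjugating matrix may be taken in $\GL_d(k_w)$. The
uniqueness of $v$ follows from Lemma \ref{extend}.
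\end{proof}

Thus each endomorphism $\phi$ of $\M_n(R)$ has the form
$$\phi(X)_w=h_wX_{\sigma(w)}h_w^{-1}$$
for invertible matrices $h_w$ over $k_w$ and a unique color-preserving map $\sigma$, which sends each $\Gamma_\alpha$
into itself.

\begin{proposition}\label{sigma}
In this situation the following hold.
\begin{enumerate}
\item The map $\sigma$ is an endomorphism of each $\Gamma_\alpha$.
\item If $m_\alpha\nmid n$, then an edge $e$ of $\Gamma_\alpha$ is marked if and only if $\sigma(e)$ is marked.
\item If $\phi$ is surjective then $\sigma$ is injective. If $\phi$ is injective then $\sigma$ is surjective.
\item If $\sigma$ is an automorphism of the directed graph $\Gamma$, then $\phi$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $e=(w,w')$ be an edge of $\Gamma_\alpha$ of color $i$, and put $v=\sigma(w)$, $v'=\sigma(w')$. For all
$X\in\M_n(R)$ we have
$$h_{w'}X_{v'}h_{w'}^{-1}\equiv g_eh_wX_vh_w^{-1}g_e^{-1}\quad({\rm mod}\ p_i).$$
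The colors exclude an edge from $v'$ to $v$. If there were no edge from $v$ to $v'$ either, Lemma \ref{extend} would
give an $X$ with $X_v=I$ and $X_{v'}=0$, contradicting the congruence. So $f=(v,v')$ is an edge.

(2) Substitute $X_{v'}\equiv g_fX_vg_f^{-1}$ in the congruence. Since $X_v$ is arbitrary, we get
$$h_{w'}g_f\equiv\lambda g_eh_w\quad({\rm mod}\ p_i) \eqno(\ddagger)$$
for some $\lambda\in\F_{p_i}^\times$. Write $m=m_\alpha$ and take determinants. The matrices have size $mn$, and
$\det h_w$, $\det h_{w'}$ reduce into $\pm(\F_{p_i}^\times)^m$. So $\det g_f/\det g_e\in\pm(\F_{p_i}^\times)^m$. If
exactly one of $e,f$ is marked, then $m\mid n$ by Lemma \ref{residue}.

(3) Suppose $\sigma(w)=\sigma(w')$ with $w\neq w'$. By Lemma \ref{extend} there is an element with coordinate $I$ at $w$
and $0$ at $w'$, and it is not in the image of $\phi$. Next suppose that $v$ is not in the image of $\sigma$. Then
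$\phi$ kills the element with coordinate $p_0p_1p_2I$ at $v$ and $0$ elsewhere.

(4) The formula for $\phi$ defines an automorphism of the full product of the matrix rings at the vertices. By
$(\ddagger)$, an element of this product satisfies $(\dagger)$ for $\sigma(e)$ if and only if its image satisfies
$(\dagger)$ for $e$. As $\sigma$ permutes the edges, this automorphism carries $\M_n(R)$ onto itself.
\end{proof}

\section{The main theorem}\label{maintheorem}

We need only two marked graphs.

The {\it ray} $\Gamma_{\rm ray}$ has vertices $0,1,2,\dots$, colored by their residues modulo $3$, and edges
$(j,j+1)$. Only the edge $(0,1)$ is marked.

The graph $\Gamma_{\rm cyc}$ is the disjoint union of oriented cycles $Z_0,Z_1,Z_2,\dots$, where $Z_s$ has length
$3\cdot 2^s$ and is colored cyclically. Exactly one edge of each $Z_s$ is marked.

\begin{lemma}\label{graphs}
$\mbox{ }$
\begin{enumerate}
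\item An endomorphism of $\Gamma_{\rm ray}$ which is surjective, or which preserves both marked and unmarked edges, is
an automorphism.
\item An endomorphism of $\Gamma_{\rm cyc}$ which is injective, or which preserves both marked and unmarked edges, is an
automorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The endomorphisms are the maps $j\mapsto j+3s$ with $s\geq0$. Either hypothesis forces $s=0$.

(2) An endomorphism wraps each $Z_s$ exactly $2^{s-t}$ times around some $Z_t$ with $t\leq s$. In particular the marked
edge of $Z_t$ has $2^{s-t}$ preimages in $Z_s$. Either hypothesis forces $t=s$, so the map rotates each cycle.
\end{proof}

\begin{theorem}\label{Main}
Let $U$ and $U'$ be subsets of $\N$. There is a ring $R$ with $\NH(R)=U$ and $\NC(R)=U'$ if and only if $U$ and $U'$
are closed under multiples.
\end{theorem}
\begin{proof}
The condition is necessary by Lemma \ref{easy}. Suppose that it holds. If both sets are empty, take $R=\Z$; every
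endomorphism of $\M_n(\Z)$ is inner. Otherwise, form the following family of marked graphs. For each minimal element
$m$ of $U$ take a copy of $\Gamma_{\rm ray}$ of level $m$, and for each minimal element $m$ of $U'$ take a copy of
$\Gamma_{\rm cyc}$ of level $m$. Choose systems of primes whose $\ell_i$ are all distinct, and let $R$ be the ring of
Section \ref{gluing}.

Let $n\notin U$, and let $\phi$ be a surjective endomorphism of $\M_n(R)$, with associated map $\sigma$. No ray has
level dividing $n$, so $\sigma$ preserves marked and unmarked edges on the rays by Proposition \ref{sigma}(2). Also
$\sigma$ is injective by Proposition \ref{sigma}(3). By Lemma \ref{graphs}, $\sigma$ is an automorphism of every graph in
the family. Hence $\phi$ is bijective by Proposition \ref{sigma}(4), and $n\notin\NH(R)$.

Similarly, let $n\notin U'$ and let $\phi$ be injective. Then $\sigma$ preserves marked and unmarked edges on the copies
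of $\Gamma_{\rm cyc}$, and it is surjective on each ray. Again $\phi$ is bijective, so $n\notin \NC(R)$.

For the reverse inclusions, note that an endomorphism $\sigma$ of a graph $\Gamma^0$ without marks induces an
endomorphism $\sigma^*$ of $R_n(\Gamma^0)$, given by $\sigma^*(X)_w=X_{\sigma(w)}$.

Let $n\in U$, and choose a ray whose level divides $n$. By Lemma \ref{untwist}, $\M_n(R)$ has a direct factor isomorphic
to $R_n(\Gamma_{\rm ray}^0)$. Take $\sigma(j)=j+3$. Then $\sigma^*$ is surjective, by Lemma \ref{extend} with
$W=\{3,4,\dots\}$. It kills the element $p_0p_1p_2I$ supported at the vertex $0$. So $n\in\NH(R)$ by Lemma \ref{easy}.

Finally let $n\in U'$. In the same way $\M_n(R)$ has a direct factor isomorphic to $R_n(\Gamma_{\rm cyc}^0)$. Let
$\sigma$ fix $Z_0$ and wrap each $Z_{s+1}$ twice around $Z_s$. As $\sigma$ is surjective, $\sigma^*$ is injective. As
$\sigma$ identifies two vertices of the same color, Lemma \ref{extend} shows that $\sigma^*$ is not surjective. So
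$n\in\NC(R)$.
\end{proof}

\begin{example}\label{even}
Take $U=U'=2\N$. The ring $R$ is then a subring of a product of copies of $\M_2(\Q)$, so it satisfies a polynomial
identity. For odd $n$ the ring $\M_n(R)$ is both Hopfian and co-Hopfian, and for even $n$ it is neither.
\end{example}

\section{An application to group rings}\label{grouprings}

Finite groups are both Hopfian and co-Hopfian. Nevertheless:

\begin{corollary}
There is a ring $R$ which is both Hopfian and co-Hopfian, and whose group ring $R[S_3]$ is neither.
\end{corollary}
\begin{proof}
We repeat Example \ref{even}, using $p_i=13,37,61$ for both graphs and replacing each $k_i$ by $\Z[1/(3\ell_i)]$. The
primes $p_i$ are congruent to $5$ modulo $8$, as Definition \ref{primes} requires, and $3$ is a square modulo each of
them. So the units of the new rings $k_i$ still reduce into $\pm(\F_{p_j}^\times)^2$, and $\ell_v$ is still not invertible
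in $k_w$ when $\ell_v\neq\ell_w$. Hence all the proofs in Sections \ref{gluing} and \ref{maintheorem} apply. We obtain
an algebra $R$ over $k=\Z[1/3]$ with $\NH(R)=\NC(R)=2\N$.

Let $\rho\in S_3$ have order $3$. The central idempotent $1-(1+\rho+\rho^2)/3$ cuts out of $k[S_3]$ the skew group ring
of $k[\omega]$ under complex conjugation, where $\omega$ is a primitive cube root of unity. Since the discriminant $-3$ is
a unit of $k$, this skew group ring is ${\rm End}_k(k[\omega])\cong\M_2(k)$. So $\M_2(R)$ is a direct factor of
$R[S_3]$, and Lemma \ref{easy} applies.
\end{proof}

\section{Triangular rings over graded domains}\label{triangular}

We turn to rings with finiteness conditions. In this section $C=\bigoplus_{j\in\Z}C_j$ is a domain which is {\it
strongly graded}, that is, $C_iC_j=C_{i+j}$ for all $i,j$. We assume that $C_0$ is right noetherian, and we put
$$C_{\geq j}=\bigoplus_{i\geq j}C_i,\qquad D=C_{\geq0}.$$
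Recall from \cite[Chapters 1 and 3]{NV} that a grading is strong as soon as $1\in C_jC_{-j}$ for all $j$. In that case
each $C_j$ is a finitely generated projective right $C_0$-module, and multiplication gives
$C_i\otimes_{C_0}C_j\cong C_{i+j}$.

\begin{definition}
Let
$$T(C)=\begin{pmatrix}D&C&C\\0&C&C\\0&0&D\end{pmatrix}\subseteq\M_3(C).$$
Each $C_{\geq j}e_{13}$ is an ideal of $T(C)$. We set $A(C)=T(C)/C_{\geq1}e_{13}$.
\end{definition}

\begin{lemma}\label{finiteness}
$\mbox{ }$
\begin{enumerate}
\item The rings $C$ and $D$ are right noetherian.
\item Let $k$ be $\Z$ or a field, and suppose that $C$ is a graded $k$-algebra. If $C_0$ is a finitely presented
$k$-algebra, then so is $A(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is the usual Hilbert basis argument. Let $I$ be a right ideal of $D$, and let $L_j$ consist of the degree $j$
components of the elements of $I\cap(C_0+\dots+C_j)$. Since $L_jC_1\subseteq L_{j+1}$, the right ideals $L_jC_{-j}$ of
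$C_0$ form an ascending chain. So there is $r$ with $L_j=L_rC_{j-r}$ for all $j\geq r$. Then $I$ is generated by the
finitely generated $C_0$-module $I\cap(C_0+\dots+C_r)$.

If $I$ is a right ideal of $C$ and $a\in I$, then $aC_j\subseteq D$ for large $j$, and $a\in aC_jC_{-j}$. So
$I=(I\cap D)C$ is finitely generated.

(2) The bimodules $C_{\pm1}$ are finitely presented. Indeed, take a finite presentation as a right module, and add
relations expressing the left action of each generator of $C_0$ on each module generator. Now $D$ is the tensor ring of
$C_1$ over $C_0$. The ring $C$ is obtained from the tensor ring of $C_1\oplus C_{-1}$ by identifying the finitely
generated bimodules $C_1\otimes C_{-1}$ and $C_{-1}\otimes C_1$ with $C_0$. So $D$ and $C$ are finitely presented.

To present $T(C)$, start from $D\times C\times D$, with idempotents $e_1,e_2,e_3$. Adjoin generators $x=e_1xe_2$ and
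$y=e_2ye_3$, together with the relations
$$d^{(1)}x=xd^{(2)},\qquad d^{(2)}y=yd^{(3)}.$$
Here $d$ runs through a finite generating set of $D$, and $d^{(i)}$ is its copy in the $i$-th factor. The off-diagonal
corners of the resulting algebra are $xC$, $Cy$ and $xCy$. Hence $x\mapsto e_{12}$, $y\mapsto e_{23}$ defines an
isomorphism onto $T(C)$. Finally, the ideal $C_{\geq1}e_{13}=C_1De_{13}$ is finitely generated.
\end{proof}

Fix $n$, and write $C'=\M_n(C)$, $D'=\M_n(D)$ and $C'_{\geq j}=\M_n(C_{\geq j})$. Call a $D'$-subbimodule $I$ of $C'$
{\it invertible} if $IJ=JI=D'$ for some $D'$-subbimodule $J$ of $C'$.

\begin{lemma}\label{invertible}
The invertible $D'$-subbimodules of $C'$ are precisely the $C'_{\geq j}$, $j\in\Z$.
\end{lemma}
\begin{proof}
These are invertible because the grading is strong. Every $D'$-subbimodule of $C'$ has the form $\M_n(I)$ for a
$D$-subbimodule $I$ of $C$, so for the converse we may assume $n=1$. Let $IJ=JI=D$. For $0\neq a\in C$, let $\nu(a)$ be
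the lowest degree occurring in $a$. As $C$ is a domain, $\nu(a)+\nu(b)=\nu(ab)\geq0$ for all nonzero $a\in I$, $b\in J$.
So $\nu$ attains minima $i$ on $I$ and $j$ on $J$, with $i+j\geq0$. Since $1\in IJ$ we get $i+j=0$. Therefore
$C_{\geq i}=C_{\geq i}JI\subseteq DI=I\subseteq C_{\geq i}$.
\end{proof}

A {\it homogeneous unit of degree $j$} in $C'$ is an invertible matrix with all entries in $C_j$. Its inverse is a
homogeneous unit of degree $-j$.

\begin{proposition}\label{criterion}
The ring $\M_n(A(C))$ fails to be Hopfian if and only if $\M_n(C)$ has a homogeneous unit of nonzero degree.
\end{proposition}
\begin{proof}
Write $A'=\M_n(A(C))=T(C')/C'_{\geq1}e_{13}$.

Suppose $u$ is a homogeneous unit of degree $j\neq0$; we may assume $j>0$. Conjugation by $\diag(u^{-1},1,1)$ is an
automorphism of $T(C')$ which carries $C'_{\geq1}e_{13}$ onto the strictly larger ideal $C'_{\geq1-j}e_{13}$. So $A'$ is
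isomorphic to a proper quotient of itself.

Conversely, suppose that every homogeneous unit has degree $0$, and let $\phi$ be a surjective endomorphism of $A'$. We
show that $\phi$ is injective.

\smallskip

Step 1: {\it We may assume that $\phi$ fixes the diagonal idempotents $e_1,e_2,e_3$.} Let $N$ be the strictly upper
triangular part of $A'$. Since $A'/N=D'\times C'\times D'$ is a product of prime rings, $N$ is the largest nilpotent
ideal, and so $\phi(N)\subseteq N$. By Lemma \ref{finiteness}(1) and Proposition \ref{facts}(4), $\phi$ induces an
automorphism of $A'/N$. This automorphism permutes the three primitive central idempotents. It suffices to prove that
$\phi^6$ is injective, so we may assume $\phi(e_i)\equiv e_i$ (mod $N$). Then $w=\sum_i e_i\phi(e_i)\in1+N$ is a unit with
$w\phi(e_i)w^{-1}=e_i$. We compose $\phi$ with conjugation by $w$.

\smallskip

Step 2: {\it The map $\phi$ is injective on every corner other than the $(1,3)$ corner.} By Step 1, $\phi$ maps each
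corner $e_iA'e_j$ onto itself. On the diagonal corners it gives automorphisms $\phi_1,\phi_2,\phi_3$ of $D',C',D'$.
Write $\phi(e_{12})=ae_{12}$ and $\phi(e_{23})=be_{23}$. On the corners $(1,2)$, $(2,3)$ and $(1,3)$, respectively, $\phi$
is then given by
$$c\mapsto a\phi_2(c),\qquad c\mapsto\phi_2(c)b,\qquad c+C'_{\geq1}\mapsto a\phi_2(c)b+C'_{\geq1}.$$
The first two maps are onto, so $a$ and $b$ have one-sided inverses in $C'$. Hence they are units, and these two maps
are bijective.

\smallskip

Step 3: {\it The map $\phi$ is injective on the $(1,3)$ corner.} For $d\in D'$, apply $\phi$ to the equations
$de_{11}\cdot e_{12}=e_{12}\cdot de_{22}$ and $de_{22}\cdot e_{23}=e_{23}\cdot de_{33}$. This gives
$$\phi_1(d)a=a\phi_2(d),\qquad\phi_2(d)b=b\phi_3(d).$$
Put $\psi(c)=a\phi_2(c)a^{-1}$ and $v=ab$. Then $\psi$ is an automorphism of $C'$ with $\psi(D')=D'$, and
$\psi(d)v=v\phi_3(d)$ for $d\in D'$. Thus $D'v=vD'$. The map on the $(1,3)$ corner is induced by $c\mapsto\psi(c)v$, so it
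is enough to prove that $\psi(C'_{\geq1})v=C'_{\geq1}$.

The automorphism $\psi$ permutes the invertible $D'$-subbimodules, preserves inclusions, and fixes $D'$. By Lemma
\ref{invertible} it therefore fixes each $C'_{\geq j}$. Next, $D'v$ is an invertible subbimodule with inverse
$v^{-1}D'$. So $D'v=C'_{\geq j}$ and $v^{-1}D'=C'_{\geq-j}$ for some $j$. Comparing degree zero components in
$vv^{-1}=v^{-1}v=1$, we see that the degree $j$ component of $v$ is a homogeneous unit. By hypothesis $j=0$. Hence
$\psi(C'_{\geq1})v=C'_{\geq1}D'v=C'_{\geq1}$, as required.
\end{proof}

\begin{corollary}\label{products}
Let $A_1,\dots,A_r$ be rings of the form $A(C)$. Then $\NH(A_1\times\dots\times A_r)=\bigcup_i\NH(A_i)$.
\end{corollary}
\begin{proof}
One inclusion is Lemma \ref{easy}. Let $\phi$ be a surjective endomorphism of $\prod_i\M_n(A_i)$. As in Step 1 above,
some power $\phi^s$ fixes the identity element $\epsilon_i$ of each factor modulo the largest nilpotent ideal. But
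$\phi^s(\epsilon_i)$ is a central idempotent, and central idempotents congruent modulo a nilpotent ideal are equal. So
$\phi^s$ maps each factor onto itself. If every factor is Hopfian, then $\phi^s$, and hence $\phi$, is injective.
\end{proof}

\section{Finitely presented and finitely generated examples}\label{examples}

By Proposition \ref{criterion}, we now need graded domains which have homogeneous units of nonzero degree only in
certain matrix sizes. We build two kinds by patching. The first is an affine version of a twisted homogeneous coordinate
ring \cite{AV}. The second rests on the familiar fact that a commutator of units becomes a product of elementary
matrices in size two. In both cases we will verify that the grading is strong by means of the identity
$$1=f\cdot g(1+q)+q\cdot q,\qquad\mbox{where } q=1-fg. \eqno(*)$$

\begin{proposition}\label{levelm}
For each $m\in\N$ there is a finitely presented ring $A_m$ of the form $A(C)$ with $\NH(A_m)=m\N$. It has a field as a
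quotient, and its only central idempotents are $0$ and $1$.
\end{proposition}
\begin{proof}
Let $B=\Z[y^{\pm1},z^{\pm1}]$, and let $\alpha$ be the automorphism of $B[x]$ which fixes $x$ and $z$ and sends $y$ to
$yz$. For $b\in B$ put
$$L(b)=\{f\in B[x]\mid f'(0)\equiv bf(0)\ ({\rm mod}\ m)\},$$
where $f'$ is the derivative with respect to $x$. Then $L(b)L(b')\subseteq L(b+b')$ and $\alpha(L(b))=L(\alpha(b))$. For
$j\in\Z$ let $b_j=y(z^j-1)/(z-1)$, so that $b_{i+j}=b_i+\alpha^i(b_j)$. It follows that
$$C=\bigoplus_{j\in\Z}L(b_j)t^j$$
is a graded subring of the skew Laurent ring $B[x][t^{\pm1};\alpha]$, in which $tf=\alpha(f)t$. In particular $C$ is a
domain.

Take $f=1+bx$ and $g=1-bx$ in $(*)$. Then $q=b^2x^2$ lies in every $L(b')$, so $1\in L(b)L(-b)$. As
$C_jC_{-j}=L(b_j)L(-b_j)$, the grading is strong. The ring $C_0=B[mx,x^2,x^3]$ is commutative and finitely generated,
hence noetherian and finitely presented. So $A_m=A(C)$ is finitely presented by Lemma \ref{finiteness}.

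Suppose that $Ft^j$ is a homogeneous unit of degree $j\neq0$ in $\M_n(C)$. Then $F\in\GL_n(B[x])$, so $\det F$ is a unit
of $B$. The entries of $F$ lie in $L(b_j)$, so $\det F\in L(nb_j)$. Therefore $nb_j\equiv0$ (mod $m$). Since $b_j$ has a
coefficient $\pm1$, we get $m\mid n$.

Conversely, let $m\mid n$. The matrix $E=y\,\diag(1,\dots,1,1-n)$ has trace zero, and $E\equiv yI$ (mod $m$). Every
trace zero matrix over $B$ is a $B$-linear combination of the square-zero matrices $e_{ij}$ and
$e_{ii}-e_{jj}+e_{ij}-e_{ji}$, where $i\neq j$. So $E=\sum_kN_k$ with $N_k^2=0$. The matrix $F=\prod_k(I+xN_k)$ lies in
$\GL_n(B[x])$, and $F^{\pm1}\equiv I\pm xE$ (mod $x^2$). Thus the entries of $F$ lie in $L(y)=L(b_1)$, and those of
$\alpha^{-1}(F^{-1})$ lie in $L(-yz^{-1})=L(b_{-1})$. Hence $Ft$ is a homogeneous unit of degree $1$. By Proposition
\ref{criterion}, $\NH(A_m)=m\N$.

The ring $A_m$ maps onto $D$, hence onto the commutative ring $C_0$, and hence onto a field. A central idempotent of
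$A_m$ is diagonal, with entries $0$ or $1$. These entries agree because it commutes with $e_{12}$ and $e_{23}$.
\end{proof}

\begin{theorem}\label{fp}
$\mbox{ }$
\begin{enumerate}
\item If $U\subseteq\N$ is closed under multiples and has finitely many minimal elements, then $U=\NH(R)$ for a finitely
presented ring $R$.
\item For every field $K$ there is a finitely presented $K$-algebra $R$ which is Hopfian, while $\M_n(R)$ is not Hopfian
for any $n\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $U$ is empty, take $\Z$. Otherwise take the product of the rings $A_m$ over the minimal elements $m$ of $U$, and
apply Corollary \ref{products}.

(2) Let $H$ be the integral Heisenberg group, generated by $y$ and $w$ with $z=ywy^{-1}w^{-1}$ central. The algebra $K[H]$
is a domain, being an iterated skew Laurent extension of $K$. Let $x$ and $t$ be central indeterminates, and put
$$L_j=\{f\in K[H][x]\mid f(1)=z^jf(0)\},\qquad C=\bigoplus_{j\in\Z}L_jt^j\subseteq K[H][x,t^{\pm1}].$$
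Then $C$ is a graded domain. Take $f=1-x+xz^j\in L_j$ and $g=1-x+xz^{-j}\in L_{-j}$ in $(*)$. Then $q$ vanishes at $0$
and $1$, so it lies in every $L_i$. Hence $1\in L_jL_{-j}$, and the grading is strong. The ring $C_0$ is the group ring of
$H$ over the commutative algebra $K[x^2-x,\,x^3-x^2]$. So it is right noetherian and finitely presented, and
$R=A(C)$ is a finitely presented $K$-algebra.

A unit of $K[H][x]$ is constant in $x$, and so it lies in $L_j$ only for $j=0$. By Proposition \ref{criterion}, $R$ is
Hopfian.

Now let $n\geq2$. By the Whitehead Lemma \cite[\S 3]{M}, $\diag(u,u^{-1})$ is a product of elementary matrices for every
unit $u$ of $K[H]$. Hence so is
$$\diag(z,1)=\diag(y,y^{-1})\,\diag(w,w^{-1})\,\diag((wy)^{-1},wy).$$
The same holds with $z$ in any diagonal position of an $n\times n$ matrix. So we can write
$zI_n=\prod_k(I+\lambda_ke_{i_kj_k})$, with $i_k\neq j_k$ and $\lambda_k\in K[H]$. The invertible matrix
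$F=\prod_k(I+x\lambda_ke_{i_kj_k})$ satisfies $F(0)=I$ and $F(1)=zI$. Thus $F\in\M_n(L_1)$ and $F^{-1}\in\M_n(L_{-1})$, so
$Ft$ is a homogeneous unit of degree $1$. By Proposition \ref{criterion}, $\M_n(R)$ is not Hopfian.
\end{proof}

In part (2), $R$ is Hopfian as a ring, while the offending endomorphisms of $\M_n(R)$ are $K$-linear. So the result is
valid whether one works with rings or with $K$-algebras.

To realize an arbitrary set with finitely many generators, we place infinitely many of the rings $A_m$ inside one
finitely generated ring. The device goes back to B.~H.~Neumann's groups \cite{N}. We pass to matrices of size coprime to
$m$, which leaves the set $m\N$ unchanged.

\begin{theorem}\label{fg}
A set $U\subseteq\N$ is equal to $\NH(R)$ for some ring $R$ with four generators if and only if $U$ is closed under
multiples.
\end{theorem}
\begin{proof}
By Lemma \ref{easy} we need only construct $R$, and we may assume $U\neq\emptyset$. Write $U=\{m_1,m_2,\dots\}$, and let
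$x_{k,1},\dots,x_{k,s_k}$ generate $A_{m_k}$, with $s_k\geq1$. Put $r_k=s_1+\dots+s_{k-1}$. Choose primes
$d_1<d_2<\cdots$ with $d_k>m_k$ and $d_k>2r_{k+1}$. Let $B_k=\M_{d_k}(A_{m_k})$, with rows and columns indexed by
$\Z/d_k\Z$. Since $\gcd(d_k,m_k)=1$, Proposition \ref{levelm} gives $\NH(B_k)=m_k\N$. Define elements $t=(t_k)$, $a=(a_k)$
and $b=(b_k)$ of $\prod_kB_k$ by
$$t_k=\sum_ie_{i+1,i},\qquad a_k=\sum_{i=1}^{s_k}x_{k,i}\,e_{0,r_k+i},\qquad b_k=e_{0,r_k+1}.$$
Let $R$ be the subring generated by $t,t^{-1},a,b$.

\smallskip

We first show by induction that $R$ contains each $B_k$. Take $j=r_k+1$. The $l$-th component of $bt^jb$ is $b_k$ if
$l=k$, and is $0$ if $l>k$. By the induction hypothesis we get $b_k\in R$. Multiplying by powers of $t$ on both sides
gives all the matrix units of $B_k$. Using $a$ we then obtain every $x_{k,i}e_{0,0}$, so $B_k\subseteq R$. Thus
$J=\bigoplus_kB_k$ is an ideal of $R$, and each $B_k$ is a direct factor of $R$. By Lemma \ref{easy},
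$U\subseteq\NH(R)$.

\smallskip

Next, let $\xi,\eta\in\{a,b\}$ and $j\in\Z$. The $k$-th component of $\xi t^j\eta$ vanishes unless $j$ is congruent modulo
$d_k$ to one of $r_k+1,\dots,r_{k+1}$. This congruence fails whenever $r_k\geq|j|$, so $\xi t^j\eta\in J$. Therefore $a$
and $b$ generate a square-zero ideal of $R/J$, with commutative quotient. In particular, every simple quotient of
$\M_n(R/J)$ is the ring of $n\times n$ matrices over a field.

\smallskip

Now let $n\notin U$, so that every $\M_n(B_k)$ is Hopfian. Let $\phi$ be a surjective endomorphism of $\M_n(R)$, and let
$\pi_k$ be the projection onto $\M_n(B_k)$. By Proposition \ref{levelm}, $\M_n(B_k)$ has no nontrivial central
idempotents, and it maps onto $\M_{nd_k}(F)$ for some field $F$. So the surjection $\pi_k\phi$ sends the identity element
of each $\M_n(B_l)$ to $0$ or $1$.

If it sent all of them to $0$, then $\M_{nd_k}(F)$ would be a quotient of $\M_n(R/J)$, which is impossible as $d_k>1$.
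Hence $\pi_k\phi$ factors through some $\pi_l$. Then $\M_{nd_k}(F)$ is a quotient of $\M_{nd_l}(A_{m_l})$, so $d_l\mid d_k$
and $l=k$. Thus $\pi_k\phi=\phi_k\pi_k$ for a surjective, and therefore injective, endomorphism $\phi_k$ of $\M_n(B_k)$.
Consequently $\ker\phi\subseteq\bigcap_k\ker\pi_k=0$, and $n\notin\NH(R)$.
\end{proof}

There are uncountably many sets closed under multiples, so Theorem \ref{fg} cannot hold for finitely presented rings.
On the other hand, the set $\{2,3,4,\dots\}$ of Theorem \ref{fp}(2) has every prime as a minimal element, so the
hypothesis of Theorem \ref{fp}(1) is not necessary. We do not know exactly which sets occur as $\NH(R)$ for finitely
presented $R$. Nor have we determined which sets occur as $\NC(R)$ for finitely generated $R$.

\end{document}
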